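# Exact Turán numbers of edge blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge\chi(G)+1$, Yuan determined the Turán number of the edge blow-up $G^{p+1}$ when $G$ is non-bipartite, and bounded it up to an additive constant when $G$ is bipartite. We determine this constant, as an explicit finite maximum, and all extremal graphs, for every bipartite $G$ and every $p\ge3$. The constant is given by the decomposition family once $p$ exceeds a threshold, and our threshold is best possible up to a constant factor. We evaluate the constant in closed form for every $K_{s,t}$, which settles a conjecture of Yuan: it fails for three infinite families. We also extend Yuan's exact formula to $p=\chi(G)$ for almost all graphs.

## 1. Introduction

Throughout, $G$ has at least one edge and no isolated vertices, and $n$ is large in terms of $G$ and $p$. The *edge blow-up* $G^{p+1}$ is obtained by enlarging each edge of $G$ to a $K_{p+1}$, called a *block*, with all new vertices distinct. We write $+$ for the join, $\nu$ for the matching number and $T_p(n)$ for the Turán graph. Put
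$$h(n,p,q)=e\big(K_{q-1}+T_p(n-q+1)\big),\qquad h'(n,p,q)=h(n,p,q)-\tbinom{q-1}2 .$$
Let $f(k)=k^2-k$ for odd $k$, and $f(k)=k^2-3k/2$ for even $k$. This is the maximum number of edges in a graph with $\Delta,\nu\le k-1$ [1].

For $U\subseteq V(G)$, the *split* $G_U$ is obtained by replacing each $u\in U$ by $d(u)$ copies of degree one, one on each edge at $u$. Let $\mathcal M$ be the family of splits of $G$. For $p\ge\chi(G)+1$ it is the decomposition family of $G^{p+1}$ [8]. We use Yuan's parameters in the following equivalent form.

- $q$ is the minimum of $|I|+e(G-I)$ over independent sets $I$. A minimiser is called *optimal*.
- $k=1$ if $e(G-I)>0$ for some optimal $I$. Otherwise $k$ is the least degree of a vertex in an optimal set. Thus $k\ge2$ forces $G$ to be bipartite.
- $\mathcal B=\{G[W]:|W|+e(G-W)\le q-1\}$.

### Previous results

Yuan [13] proved that for $p\ge\chi(G)+1$,
$$h'(n,p,q)+\operatorname{ex}(q-1,\mathcal B)\le \operatorname{ex}(n,G^{p+1})\le h(n,p,q)+f(k).\tag{1}$$
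He showed that the lower bound is exact unless $G$ is bipartite with a colour class of size $q$. In that remaining case, exact values were known for special families, notably stars [2, 5], cycles [8] and all trees [3, 8, 12].

For $K_{s,t}$ with $s\le t$, Yuan showed that the answer is $h(n,p,s)$ plus an undetermined constant. He conjectured that this constant is $f(t)-\lfloor s/2\rfloor$, plus $1$ if $s=t$ is even.

For $p=\chi(G)$, exact results were known for particular families, such as stars [5], cliques [11] and lollipops [14]. Qualitative descriptions of extremal graphs as bounded modifications of a symmetric graph go back to Simonovits [10]; see also [6, 7].

### New results

A *frame* is a graph with a vertex partition $X\cup Y_1\cup\dots\cup Y_p$, where parts may be empty. The $Y_i$ are its *classes*. Edges inside classes are *inner*, and they form a graph $R=R_1\cup\dots\cup R_p$. A non-edge that is not inside a class is a *missing pair*. If there are $\mu$ missing pairs, the *value* of the frame is $e(R)-\mu$.

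A vertex of a class is *generic* if its neighbours are exactly the vertices outside that class. An *extension* of a frame is obtained by adding generic vertices. It is *balanced* if its class sizes differ by at most one.

A frame is *admissible* if no extension contains $G^{p+1}$. It suffices to test the extension that adds
$$m=(p+1)e(G)$$
vertices to each class. A *kernel* is an admissible frame with $|X|=q-1$ in which every vertex outside $X$ lies on an inner edge.

**Theorem 1.** *Let $p\ge\chi(G)+1$.*

*(a) Every kernel has at most $q-1+3k(k-1)$ vertices. If $\gamma_p$ is the largest value of a kernel, then*
$$\operatorname{ex}(n,G^{p+1})=h(n,p,q)+\gamma_p .$$
*The extremal graphs are exactly the balanced extensions of kernels of value $\gamma_p$.*

*(b) The number $\gamma=\operatorname{ex}(N,\mathcal M)-h(N,1,q)$ is constant for large $N$, and $\gamma\le\gamma_p\le\max\{\gamma,(k-1)^2\}$.*

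*(c) If $p\ge k+1$, then $\gamma_p=\gamma$.*

Like $\operatorname{ex}(q-1,\mathcal B)$ in (1), the constant $\gamma_p$ is in general a finite maximum and not a closed expression. Part (c) says that it is optimal to place an extremal $\mathcal M$-free graph in one class of a complete $p$-partite graph. Its hypothesis is best possible up to a constant factor.

**Theorem 2.** *For every $p\ge3$ there is a bipartite $G$ with $k\le 9p$ and $\gamma_p>\gamma$.*

For complete bipartite graphs we obtain a closed formula.

**Theorem 3.** *Let $2\le s\le t$ and $p\ge3$. Then $\gamma_p=\gamma$ for $G=K_{s,t}$, and*
$$\operatorname{ex}(n,K_{s,t}^{p+1})=h(n,p,s)+f(t)-\lambda(s,t),$$
*where*
$$\lambda(s,t)=\begin{cases}(t+1)/2,& t\text{ odd},\ s\in\{2,t-1\},\\ \lfloor s/2\rfloor,& t\text{ odd},\ s\notin\{2,t-1\},\\ t/2-\lfloor (t+1)/3\rfloor,& t\text{ even},\ s=2,\\ \min\{\lfloor s/2\rfloor,\ t/2-1,\ 5\},& t\text{ even},\ s\ge3.\end{cases}$$

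So Yuan's conjectured constant is wrong in exactly three cases:

- $t$ is odd and $s\in\{2,t-1\}$;
- $t\ge10$ is even and $s=2$;
- $t\ge14$ is even and $s\ge12$.

Our last theorem goes below the range of $p$ in (1).

**Theorem 4.** *Let $p=\chi(G)$, and suppose that $e(G-I)\ge\Delta(G)$ for some optimal $I$. Then*
$$\operatorname{ex}(n,G^{p+1})=h'(n,p,q)+\operatorname{ex}(q-1,\mathcal B).$$
*The extremal graphs are exactly the graphs $Q+T_p(n-q+1)$, where $Q$ is an extremal $\mathcal B$-free graph on $q-1$ vertices.*

The hypothesis holds whenever at least $\Delta(G)$ edges must be deleted to make $G$ bipartite, so it holds for almost all graphs. Section 3 shows that it cannot simply be dropped, for any $p$.

### Tools

Besides the value of $f$ and Vizing's theorem, we use two classical results.

- **Erdős–Simonovits [4, 9].** If $\chi(J)=p+1\ge3$, an extremal $J$-free graph on $n$ vertices has minimum degree $(1-1/p+o(1))n$ and differs from $T_p(n)$ in $o(n^2)$ pairs.
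- **Tutte–Berge.** Every graph $R$ has a vertex set $S$ such that the components of $R-S$ have odd orders $2r_j+1$ and $|S|+\sum_j r_j=\nu(R)$.

## 2. Embedding lemmas

The following two facts are essentially due to Liu [8].

**(S1)** *If $\chi(G[U])\le p-1$, then $G^{p+1}\subseteq G_U+T_{p-1}((p-1)m)$.*

To see this, place $U$ in the Turán graph according to a proper colouring. Complete each edge of $G_U$ to a block with one vertex from each part, using the images of its split ends.

**(S2)** *If $T$ is $(p-1)$-partite and $H+T\supseteq G^{p+1}$, then $H$ contains a split of $G$.*

Indeed, each block has at least two vertices in $H$. Choose two of them, including the ends of the original edge that lie in $H$. The chosen edges form a split.

Now let $p\ge\chi(G)$, and suppose $G$ is embedded in an extension of a frame. A vertex of $X$, or an inner edge, *pays* for an edge $uv$ of $G$ if it spans a clique together with $u$ and $v$. Suppose every edge is paid for, and the additional vertices of these cliques are distinct and lie outside $V(G)$. Then the frame is not admissible: adding a new generic vertex from each class that a clique misses gives it at least $p+1$ vertices.

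Given an optimal $I$, call the vertices of $I$ and the edges of $G-I$ its $q$ *elements*. We *store* elements at distinct vertices of $X$. A vertex stored at $x$ is mapped to $x$ and pays for all its edges. An edge stored at $x$ is paid for by $x$. Unless stated otherwise, the unstored vertices of $G$ go to distinct generic vertices according to a proper $p$-colouring.

**Lemma 5.** *Let $p\ge\chi(G)$. An admissible frame has $|X|\le q-1$. If equality holds, then $X$ induces a $\mathcal B$-free graph and $\Delta(R)<\Delta(G)$. Conversely, if $Q$ is $\mathcal B$-free on $q-1$ vertices, then $Q+T_p(n-q+1)$ is $G^{p+1}$-free.*

*Proof.* If $|X|\ge q$, store all elements. So let $|X|=q-1$. If $X$ contains some $G[W]\in\mathcal B$, its remaining vertices pay for the edges of $G-W$.

Suppose $d_R(y)\ge\Delta(G)$. Some optimal set is non-empty, since a singleton is at least as good as the empty set. Map a vertex $v$ of it to $y$, giving $v$ the colour of the class of $y$. Pay for the edges at $v$ with inner edges at $y$, and store the other elements.

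For the converse, every block of a copy of $G^{p+1}$ meets $Q$. So the set $W$ of vertices of $G$ lying in $Q$ satisfies $|W|+e(G-W)\le q-1$, and $G[W]\subseteq Q$. ∎

Inequalities of the following kind appear in [2, 5, 13]. Put $\nu_i=\nu(R_i)$ and $\rho_i=\sum_{j\ne i}\nu_j$. For $y\in Y_i$, let $\mu(y)$ be the number of its non-neighbours in the other classes.

**Lemma 6.** *Let $p\ge\chi(G)+1$. In an admissible frame with $|X|=q-1$, for all $i$ and $y\in Y_i$,*
$$d_R(y)\le k-1,\qquad \rho_i\le k-1,\qquad d_R(y)-\mu(y)\le k-1-\rho_i .$$
*Consequently $e(R)\le\frac32k(k-1)$.*

*Proof.* Suppose $G-I$ has an edge for some optimal $I$. Any inner edge can pay for it, if we colour $G$ without that edge's class and store the other elements. So $R$ has no edges, and we are done.

Otherwise take an optimal $I$ and $v\in I$ of degree $k$. Suppose that the inner edges at $y$, together with matchings of $R_j[N(y)]$ for $j\ne i$, supply $k$ edges. Map $v$ to $y$ and assign these edges to the edges $vu$ of $G$. Map each such $u$ to a generic vertex in a class containing neither $y$ nor the assigned edge. This is possible because $p\ge3$ and $G-I$ has no edges. Storing $I-v$ gives a contradiction.

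This proves the first and third inequalities, since deleting a vertex lowers a matching number by at most one. Taking $y$ generic in an extension proves the second. Summing the second over $i$ gives $\nu(R)\le\frac32(k-1)$, and Vizing's theorem gives $e(R)\le k\nu(R)$. ∎

**Lemma 7.** *Assume the hypotheses of Theorem 4, and consider an admissible frame.*

*(a) Suppose each $R_i$ contains $m$ disjoint stars with $d_i\ge0$ edges, whose centres are adjacent to all of $X$. If some $d_i>0$, then $|X|+\frac12\sum d_i\le q-2$.*

*(b) If $|X|=q-1$, every $y\notin X$ has at least $d_R(y)$ non-neighbours in $X$.*

*Proof.* (a) At most two of the $d_i$ are positive. Otherwise each edge of $G$ can be paid for by an inner edge in a class containing neither of its ends. Let $d_1$ be the largest $d_i$, and let $r=q-|X|\ge1$. It suffices to show $d_1\le r-2$.

Let $L$ be the set of edges left unpaid after some elements have been stored. Suppose each vertex of colour $1$ meets at most $d_1$ edges of $L$. Map the unstored vertices of colour $1$ to centres of stars in $R_1$, and pay for their $L$-edges from their own stars. Pay for the other edges of $L$ from separate stars. This contradicts admissibility.

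Storing nothing, we obtain $d_1<\Delta(G)$. If $d_1\ge r-1$, then $r\le\Delta(G)\le e(G-I)$. Let $L$ consist of $r$ edges of $G-I$, and store all other elements. A vertex meeting more than $d_1$ edges of $L$ meets all $r\ge2$ of them, so there is at most one such vertex. Permute the colours so that it does not have colour $1$. The previous paragraph gives a contradiction.

(b) Let $d=d_R(y)\ge1$, so $d<\Delta(G)$ by Lemma 5. Suppose $y$ has at least $q-d$ neighbours in $X$. Choose $u$ of degree $d'\ge1$ in $G-I$, give it the colour of the class of $y$, and map it to $y$. Pay for $\min(d,d')$ of its edges in $G-I$ with inner edges at $y$.

At most $q-1$ elements remain. The number of them that are neighbours of $u$ or edges at $u$ is at most
$$|I|+d'-\min(d,d')\le q-d,$$
because $|I|+d'\le q$ and $|I|\le q-\Delta(G)$. Store these at neighbours of $y$, and the others elsewhere in $X$. This is a contradiction. ∎

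## 3. Proofs of Theorems 1 and 4

**Proposition 8.** *Assume the hypotheses of Theorem 1 or Theorem 4. Every sequence of extremal $G^{p+1}$-free graphs $F$ with $n\to\infty$ has a subsequence with partitions $X\cup V_1\cup\dots\cup V_p$, where $|X|=q-1$, having the following property. For each constant $C$ and all large $n$, every frame $F[X\cup Y]$ with $|Y|\le C$ is admissible.*

*Proof.* Take a maximum $p$-cut $V_1,\dots,V_p$ of $F$. By Erdős–Simonovits, $|V_i|=n/p+o(n)$, and only $o(n^2)$ pairs between classes are non-edges. We use the following observation.

$(*)$ Let $X,Y$ be disjoint sets of bounded size. Suppose $X$ has $\Omega(n)$ common neighbours in every class, and each vertex of $Y$ has $o(n)$ non-neighbours outside its class. Then the frame $F[X\cup Y]$ is admissible.

Indeed, choose $m$ random common neighbours of $X$ in each class. With probability $1-o(1)$ they are distinct, avoid $Y$, and have all the adjacencies required of generic vertices.

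*Step 1: boundedly many vertices have large inner degree.* Let $\varepsilon=1/(4pm)$. Call a vertex *heavy* if it has at least $\varepsilon n$ neighbours in its own class, and *light* otherwise. By maximality of the cut, a heavy vertex has at least $\varepsilon n$ neighbours in every class. So it is adjacent to all of a random transversal of the classes with probability at least $\varepsilon^p$.

Suppose there are $M=\lceil q\varepsilon^{-p}\rceil$ heavy vertices. Then with probability at least $1/M$, at least $q$ of them are adjacent to the whole transversal. So some $q$ vertices have $\Omega(n)$ common neighbours in every class, contrary to $(*)$ and Lemma 5.

By the minimum degree, a light vertex has at most $2\varepsilon n$ non-neighbours outside its class. Suppose $m$ light vertices of one class have inner degree at least $M+2m$. Let $U$ be the complement of a colour class of $G$. We can greedily embed the star forest $G_U$ in the light vertices of that class. Its at most $m$ vertices have at least $n/(3p)$ common neighbours in each other class. Hence $F\supseteq G_U+T_{p-1}((p-1)m)$, contrary to (S1).

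So the set $T$ of vertices with inner degree at least $M+2m$ has bounded size. Every other vertex has, uniformly, $o(n)$ non-neighbours outside its class.

*Step 2: averaging.* The *type* of $v\in V_i\setminus T$ is the pair consisting of $N(v)\cap T$ and the degree of $v$ in $F[V_i\setminus T]$. Pass to a subsequence on which $T$ is identified with a fixed set and the distribution of types in each class converges.

Let $(N_i,d_i)$, for $1\le i\le p$, be independent random types with these limiting distributions. Put $X_0=\bigcap_i N_i$ and $\alpha_i(x)=\Pr(x\in N_i)$. By Lemma 5,
$$e(F)\ge h'(n,p,q)=e(T_p(n))+(q-1)n/p+O(1).$$
On the other hand,
$$e(F)\le e(T_p(n-|T|))+\sum_{x\in T}d(x)+\sum_i e(F[V_i\setminus T]).$$
Compare the linear terms. The union bound gives $\sum_i\alpha_i-(p-1)\le\prod_i\alpha_i$, so
$$q-1\le\sum_{x\in T}\Big(\sum_i\alpha_i(x)-(p-1)\Big)+\frac12\sum_i\mathbb E d_i\le\mathbb E\Big(|X_0|+\frac12\sum_i d_i\Big).\tag{2}$$

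Fix an outcome of positive probability. Each class has $\Omega(n)$ vertices of the chosen type. Inner degrees outside $T$ are bounded, so class $i$ contains $m$ disjoint stars with $d_i$ edges centred at such vertices. By $(*)$, these stars and $X_0$ induce an admissible frame. Thus $|X_0|\le q-1$.

If $p\ge\chi(G)+1$, then all $d_i=0$, by (S1) with $U=V(G)$. Otherwise Lemma 7(a) applies. In both cases $|X_0|+\frac12\sum d_i\le q-1$, with equality only if $|X_0|=q-1$.

Hence equality holds throughout (2). Let $X$ be any value of $X_0$ of positive probability, so $|X|=q-1$. Equality in the union bound means that, for each $x\in T$, at most one $\alpha_i(x)$ is less than $1$. Move each $x\in T\setminus X$ to a class $i$ such that $\alpha_j(x)=1$ for all $j\ne i$. Now $(*)$ applies to every bounded $Y$. ∎

In the next two proofs we may assume that $F$ has this partition. Otherwise, apply the proposition to a sequence of counterexamples.

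**Proof of Theorem 1(a).** The bound on the order of a kernel follows from Lemma 6. The same lemma, applied with $C=3k(k-1)+2$, shows that an extremal graph $F$ has at most $\frac32k(k-1)$ inner edges.

Their ends, together with $X$, induce a kernel, and $F$ is a spanning subgraph of an extension of it. An $n$-vertex extension of a kernel of value $v$ has at most $h(n,p,q)+v$ edges, with equality exactly when it is balanced. All such extensions are $G^{p+1}$-free. ∎

**Proof of Theorem 4.** By Lemma 5, $F[X]$ is $\mathcal B$-free and inner degrees are bounded. Apply Lemma 7(b) to each vertex together with its inner neighbours. It follows that at least $2e(R)$ pairs between $X$ and the classes are missing. So
$$e(F)\le h'(n,p,q)+\operatorname{ex}(q-1,\mathcal B)-e(R).$$
With the construction in Lemma 5, this gives the formula and the extremal graphs. ∎

**Some hypothesis is needed in Theorem 4.** Take the complete $p$-partite graph with parts $P_1,\dots,P_p$ of size two. Add independent vertices $v_1,\dots,v_p$, join $v_i$ to every $P_j$ with $j\neq i$, and attach $D$ leaves to each $v_i$. The resulting $G$ has $\chi(G)=p$ and $q\le p+4\binom p2$.

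In one class of $T_p(n)$, put a $C_4$-free graph with maximum degree $D$ and $Dn/(2p)-O(1)$ edges. In a copy of $G^{p+1}$, each other class meets at most one part, so some $P_i$ lies in the special class. No second part does, by $C_4$-freeness. The remaining parts therefore meet all the other classes, which forces $v_i$ into the special class. Every block at $v_i$ then contains an inner neighbour of $v_i$, which is impossible as $d_G(v_i)>D$. For large $D$, this construction exceeds the formula by $\Omega(n)$.

**Proof of Theorem 1(b),(c).** Let $\gamma^*$ be the largest value of a *one-class* kernel, meaning one with $Y_2=\dots=Y_p=\emptyset$. By (S1) and (S2), a one-class frame is admissible exactly when it remains $\mathcal M$-free after adding any number of vertices with neighbourhood $X$. So $\gamma^*$ does not depend on $p$, and $\gamma^*\le\gamma_p$.

*The case $p\ge k+1$.* If $k=1$, kernels have no inner edges, so $\gamma_p=\gamma^*$. Let $k\ge2$, so that $G$ is bipartite, and take any kernel. Since $\rho_1\le k-1<p-1$, some class is empty. Then $\nu(R)\le k-1\le p-2$, so we may assume that $Y_{p-1}$ and $Y_p$ are both empty.

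Delete all edges between classes and merge the classes. This does not decrease the value. Suppose the resulting one-class frame, with generic vertices added, contains $G_U$. Regard these generic vertices as generic vertices of $Y_1$ in the original kernel. Then each edge of $G_U$ lies in $X\cup Y_i$ for some $i\le p-2$.

Map $U$ to generic vertices of $Y_{p-1}$ and $Y_p$ according to the bipartition. Complete each edge of $G_U$ with a generic vertex from every class other than $i$, using the images of its split ends. This embeds $G^{p+1}$, a contradiction. So the merged frame is a kernel, and $\gamma_p=\gamma^*$.

*The identity $\gamma=\gamma^*$.* One-class kernels give $\operatorname{ex}(N,\mathcal M)\ge h(N,1,q)+\gamma^*$ for large $N$. Conversely, fix $p>\max\{k,\chi(G)\}$ and let $H$ be $\mathcal M$-free on $N$ vertices. By (S2), the graph $H+T_{p-1}((p-1)(N-q+1))$ is $G^{p+1}$-free. If its order is $n$, it has $h(n,p,q)+e(H)-h(N,1,q)$ edges. Part (a) and the previous case give $e(H)\le h(N,1,q)+\gamma^*$.

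*The upper bound in (b).* Take a kernel with at least two non-empty classes, so that all $\rho_i\ge1$. Its value is at most
$$\sum_i\Big(e(R_i)-\frac12\sum_{y\in Y_i}\mu(y)\Big).$$
Apply Tutte–Berge to $R_i$, and put $D=k-1-\rho_i$. By Lemma 6, a vertex $y\in S$ contributes at most $d_R(y)-\mu(y)/2\le k-1-\rho_i/2$. A component of order $2r+1$ contributes at most $\frac12(2r+1)\min(2r,D)\le r(D+1)$. So the value is at most
$$\sum_i\nu_i\max\{k-\rho_i,\ k-1-\rho_i/2\}.$$

If $\nu(R)\le k-1$, this is at most $(k-1)^2$. Otherwise no class is empty, so all $\rho_i\ge2$, and the sum equals
$$(k-1)\nu(R)-\sum_{i<j}\nu_i\nu_j\le(k-1)(\nu_1+\rho_1)-\nu_1\rho_1\le(k-1)^2 .$$
The last step uses $\nu_1\le\rho_2\le k-1$ and $\rho_1\le k-1$. ∎

## 4. Proof of Theorem 2

Let $F_0$ be the join of $p$ copies of $3K_7$, viewed as a frame with $X=\emptyset$. It has $21p$ vertices and $N=63p$ inner edges. Call a bipartite graph $L$ *excluded* if no extension of $F_0$ contains $L^{p+1}$.

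In such an extension, every block contains an inner edge. It follows that $K_{1,9p}$ is excluded. Indeed, at most $6$ blocks contain an inner neighbour of the centre, and at most $9(p-1)$ contain an inner edge of another class.

**Claim.** *Every graph $R$ with $N$ edges and $\nu(R)<9p$ has an excluded subgraph.*

Let $L$ be formed by the edges of a maximum cut of $R$, and suppose $L^{p+1}$ embeds. Let $L'$ consist of the edges of $L$ mapped to inner edges, and let it cover $n_1$ vertices. Its components have order at most $7$. The block of any other edge of $L$ has a new vertex in $F_0$, so $e(L)-e(L')\le21p-n_1$.

Partition $V(R)$ into the components of $L'$ and singletons. Switching the two sides of each part at random shows, by maximality of the cut, that $L$ contains at least half of the edges between parts. At most $3n_1$ edges lie inside parts. Hence
$$63p\le2(21p-n_1)+3n_1\le63p .$$
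Equality forces $R$ to be $3pK_7$, apart from isolated vertices. This has matching number $9p$, which proves the claim.

For each excluded $L$ with at most $N$ edges and no isolated vertices, fix a bipartition $(A_L,B_L)$. For $L=K_{1,9p}$, let $B_L$ be the centre. Form $G_L$ from $L$ and $K_{N+1,N}$ by identifying $A_L$ with a subset of the larger side. Let $G$ be a disjoint union of $\ell\ge N+2(9p)^2$ such graphs, with every $G_L$ occurring.

Each $G_L$ has a matching and an independent vertex cover of size $N+1$, so $q=\ell(N+1)$. For $L=K_{1,9p}$, the smaller side together with the centre is such a cover. So $k\le9p$.

We show that $K_{q-1}+F_0$ is a kernel. In a copy of $G^{p+1}$, some $G_L^{p+1}$ has at most $N$ vertices in $X$. So $(G_L-W)^{p+1}$ avoids $X$ for some $W$ with $|W|\le N$. If $W$ is the smaller side, then $G_L-W\supseteq L$. Otherwise $G_L-W$ contains $K_{a,b}$ with $a,b\ge1$ and $a+b\ge N+1$, and hence contains $K_{1,9p}$. Both cases are impossible. Thus $\gamma_p\ge N$.

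Now suppose a one-class kernel has value at least $N$. By Lemma 6, $\nu(R)<9p$ and $\mu\le e(R)<(9p)^2$. By the claim, $R$ contains one of our graphs $L$. Also, $X$ has $N$ vertices lying in no missing pair.

Map the smaller side of one $G_L$ to these $N$ vertices, and $L$ into $R$. Map the larger sides of the other components to the rest of $X$, and all remaining vertices to generic vertices of $Y_1$. This embeds $G\in\mathcal M$, a contradiction. So $\gamma<N\le\gamma_p$. ∎

## 5. Proof of Theorem 3

For $G=K_{s,t}$ we have $q=s$ and $k=t$. We show that $\gamma=f(t)-\lambda(s,t)$. This is at least $(t-1)^2$, so Theorem 1(b) then gives $\gamma_p=\gamma$.

Let $H$ be a one-class frame with $|X|=s-1$ and many generic vertices. By Lemma 6, we consider only $\Delta(R),\nu(R)\le t-1$. Put $\delta=f(t)-e(R)\ge0$, and call $\lambda=\delta+\mu$ the *loss*. We must find the least loss of an $\mathcal M$-free $H$.

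A vertex is *full* if its degree in $R$ is $t-1$. Let $Z$ be the set of vertices outside $X$ that lie in missing pairs.

### 5.1 Lower bounds on the loss

Assume that $H$ is $\mathcal M$-free. The basic obstruction is the following.

**(O)** *Let $x\in X$ be adjacent to all of $X-x$ and to two non-adjacent full vertices $v_1,v_2$. Then some common $R$-neighbour of $v_1,v_2$ has a non-neighbour in $X-x$.*

Otherwise, take $(X-x)\cup\{v_1,v_2\}$ as the $s$-side. Use $x$ and the common $R$-neighbours as unsplit vertices of the $t$-side. Split the rest of that side, using the other $R$-neighbours of $v_1,v_2$, and generic neighbours for $X-x$.

**Odd $t$.** Suppose $\lambda\le(t-1)/2$, and apply Tutte–Berge to $R$. A component of order $2r+1<t$ has at most $(t-2)r$ edges. A *large* component, of order $2r+1\ge t$, has at most $(t-1)r+(t-1)/2$ edges.

If at most one component is large, then $e(R)\le(t-1)^2+(t-1)/2=f(t)-(t-1)/2$. So equality holds and $\mu=0$. The large component $C$ then satisfies $|C|+2|S|=2t-1$, and all vertices of $C\cup S$ are full. There are more than $t$ of them, so two are non-adjacent, contrary to (O).

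Hence there are two large components, and $R\subseteq2K_t$. The $\delta$ absent edges and the $\mu$ missing pairs touch at most $t-1$ vertices. So each $K_t$ contains a full vertex adjacent to all of $X$; call these $v_1,v_2$.

By (O), every vertex of $X$ has a non-neighbour in $X$. Thus $s\ge3$ and $\mu\ge\lfloor s/2\rfloor$. Also $s\ne t-1$, since otherwise $X\cup\{v_1,v_2\}$ is the set of centres of a copy of $tK_{1,s}\in\mathcal M$. This proves $\lambda\ge\lambda(s,t)$ for odd $t$.

For even $t$ we need a structural lemma.

**Lemma 9.** *Let $t$ be even, $\Delta(R),\nu(R)\le t-1$ and $\delta\le t/2-2$. Suppose any two non-adjacent full vertices have a common neighbour in $R$. Then one of the following holds:*

*(α) some set $C$ of $t+1$ vertices satisfies $e(R)\le e(R[C])+\binom{t-1}2$;*

*(β) there are at least $2t-2-2\delta\ge t+2$ full vertices.*

*Proof.* Apply Tutte–Berge. A component of order $2r+1\le t-1$ has at most $(t-1)r-r(t-2-2r)$ edges. Since $e(R)>(t-1)^2$, some component $C$ has order at least $t+1$, and it is unique. If $|C|=t+1$, at most $(t-1)(t/2-1)$ edges are not inside $C$, giving (α).

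Otherwise the other components have $r\le t/2-2$. If one has $r\ge1$, then $t\ge6$ and $\delta\ge t-4>t/2-2$. If $\nu(R)<t-1$, then $\delta\ge t-1$. So the other components are singletons and $|C|=2t-1-2|S|$.

Let $S$ have $\sigma_1$ non-full and $\sigma_2$ full vertices. Put $\epsilon=\sum_{v\in C}(t-1-d_{R[C]}(v))$. Counting edges gives $2\sigma_1+\epsilon\le2\delta+1$.

Thus $\epsilon<|C|$, so some full vertex of $C$ has all its neighbours in $C$. By hypothesis, each full vertex of $S$ then has a neighbour in $C$. So $C$ has at most $\epsilon-\sigma_2$ non-full vertices. The number of full vertices is at least
$$|C|-\epsilon+2\sigma_2=2t-1-2\sigma_1-\epsilon\ge2t-2-2\delta .$$
This is (β). ∎

**Even $t$, $s=2$.** Delete an edge at each full vertex of $Z$, obtaining $R'$ with $e(R')\ge e(R)-\mu$. By (O), the full vertices of $R'$ form a clique. We must show $e(R')\le t^2-2t+\lfloor(t+1)/3\rfloor$, and may assume $e(R')>(t-1)^2$.

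Apply Lemma 9 to $R'$. Case (β) is impossible. In case (α), the complement of $R'[C]$ has no component of order one or two. So it has at least $t+1-\lfloor(t+1)/3\rfloor$ edges, which gives the bound.

**Even $t$, $s\ge3$.** Suppose $\lambda<\lambda(s,t)$. Then
$$\lambda\le4,\qquad |X|\ge2\lambda+1,\qquad t\ge2\lambda+4 .$$
Some $x^*\in X$ lies in no missing pair. By (O), any two non-adjacent full vertices have a common neighbour in $Z$, so Lemma 9 applies. In each case we find $K_{s,t}\subseteq H$.

*Case (α).* The complement of $H[X\cup C]$ has $s+t$ vertices and at most $t/2+1+\lambda$ edges. So its number $\kappa$ of components is at least $s+t/2-1-\lambda$. In particular $\kappa\ge s+1$ and $2\kappa\ge s+t$. It suffices to find components of total order $s$.

Let $i$ components be singletons. If $i\ge s$, we are done. If $i=0$, all components have order two and $s$ is even, so we are again done.

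Otherwise there are at least two non-singleton components, and their orders $a_j$ satisfy $\sum(a_j-2)\le i$. List all the orders increasingly. Each is then at most one more than the sum of its predecessors. So every integer up to $s+t$ is a subset sum.

*Case (β).* Every full vertex has a full non-neighbour, and hence a neighbour in $Z$. So $\mu\ge1$. Let $x=x^*$ if some missing pair lies inside $X$, and otherwise let $x\in X$ lie in a missing pair.

Let $Z_x$ be the set of vertices of $Z$ not adjacent to $x$. Let $Z'$ be the set of those with a non-neighbour in $X-x$. Write $\xi=|Z_x|$ and $\zeta=|Z'|$. Then $Z=Z_x\cup Z'$ and $\zeta+\max(\xi,1)\le\mu$.

The set $\Phi$ of full vertices adjacent to $x$ satisfies
$$|\Phi|\ge2t-2-2\delta-\xi\ge2t-1-2\lambda+2\zeta\ge t+3 .$$
By (O), any two non-adjacent vertices of $\Phi$ have a common neighbour in $Z'$. So every vertex of $\Phi$ has a neighbour in $Z'$, and $\zeta\in\{2,3\}$.

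Suppose $Z'=\{z_1,z_2\}$, so $\lambda\in\{3,4\}$. The sets $P_i=\Phi\setminus N_R[z_i]$ are disjoint, avoid $Z$, and are completely joined. Each has at least $t+3-2\lambda\ge7$ vertices. At most $\lambda-2$ missing pairs lie inside $X$, so at least five vertices of $X$ are adjacent to the rest of $X$.

Take $2\lambda-3$ of these, and $t+3-2\lambda$ vertices of $P_2$, as the $t$-side. The rest of $X$ and $2\lambda-2$ vertices of $P_1$ form the $s$-side.

Suppose $\zeta=3$. Then $\lambda=\mu=4$, $\delta=0$, $\xi\le1$, $t\ge12$ and $|X|\ge9$. Every full vertex has a neighbour in $Z'$; for a vertex of $Z_x$, this holds because it has a neighbour in $Z$. So at least $2(2t-2)-3(t-1)\ge11$ full vertices have exactly one neighbour in $Z'$.

At least ten of these lie in $\Phi$, and four of those have the same neighbour $z\in Z'$. These four are completely joined to $\Phi\setminus N_R[z]$. This set has at least $t-3$ vertices. It avoids $Z$, since $z$ is the only neighbour of the four in $Z'$.

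The missing pairs touch at most five vertices of $X$. Take three untouched vertices of $X$, and $t-3$ vertices of $\Phi\setminus N_R[z]$, as the $t$-side. The four vertices and the rest of $X$ form the $s$-side.

This proves $\lambda\ge\lambda(s,t)$ in all cases.

### 5.2 Constructions

Let $a+b=t+1$ with $a,b\ge2$. Splitting $i$ vertices of the $a$-side and $j$ vertices of the $b$-side of $K_{a,b}$ gives a graph of order
$$t+1+i(b-1)+j(a-1).\tag{3}$$
Call $R$ *clean* if it contains no such split with $a,b\ge3$.

**Lemma 10.** *Suppose $\Delta(R),\nu(R)\le t-1$ and $H$ contains a split of $K_{s,t}$.*

*(a) $R$ contains a split of some $K_{a,b}$ with $a+b=t+1$, $2\le a\le s$ and $b\ge2$.*

*(b) If $R$ is clean and $t\ne4$, then all vertices of $X$ are unsplit vertices of the copy, and deleting them from $K_{s,t}$ leaves $K_{2,t-1}$.*

*Proof.* Let $W$ be the set of vertices of $K_{s,t}$ that have a copy in $X$. Then $K_{s,t}-W=K_{a,b}$ with $a,b\ge1$ and $a+b\ge t+1$, and a split of it lies in $R$. No vertex of $K_{s,t}$ has $t$ of its edges in $R$, as these would form a star or a matching. So $2\le a,b\le t-1$, which gives (a).

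In (b), cleanness forces $\{a,b\}=\{2,t-1\}$. So $|W|=s-1$, and each $w\in W$ has exactly one copy in $X$. If $w$ is split, all but at most one of its edges to $K_{s,t}-W$ lie in $R$.

If such a $w$ is on the same side as the $t-1$ vertices, some vertex has $t$ edges in $R$. If it is on the other side, $R$ contains a split of $K_{3,t-2}$. This contradicts cleanness for $t\ge5$, and the bounds on $\Delta$ and $\nu$ for $t=3$. ∎

In $K_{2,t-1}$, call the two vertices on one side *hubs*, and the others *rim* vertices. In case (b), one of the following holds:

**(D)** either $s=t-1$ and all of $X$ is on the side of the hubs, or exactly one vertex of $X$ is on the rim side, and it is adjacent to the rest of $X$.

Now consider the splits counted in (3). If neither side is entirely split, some component has at least $t+1$ vertices. If a whole side is split, say $j=b$, the order is at least $a(b+1)\ge2t$, with equality only for $2K_{1,t-1}$. So $2K_{1,t-1}$ is the only such split in $2K_t$. In particular, $2K_t$ is clean.

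Constructions 1, 2 and 4 follow Yuan [13]. The first three have no missing pairs.

1. Take $R=K_t\cup K_{t-1}$. Then $H$ is $\mathcal M$-free by Lemma 10(a). For even $t$, the loss is $t/2-1$.

2. For odd $t$, take $2K_t$ and delete $(t+1)/2$ edges covering the vertices of one clique. This contains no $2K_{1,t-1}$, so $H$ is $\mathcal M$-free. The loss is $(t+1)/2$.

3. Let $s=2$ and let $t\ge4$ be even. Take $R=C\cup K_{t-1}$, where $C$ has $t+1$ vertices and its complement is a forest with $\lfloor(t+1)/3\rfloor$ components, each of order at least three. The loss is $\lambda(2,t)$.

   Full vertices are pairwise adjacent, so a split of $K_{2,t-1}$ in $R$ has a split hub. As $R$ has $2t$ vertices, exactly one hub and at most one rim vertex are split. This gives a component of order at least $2t-2>t+1$, which is impossible.

The last two constructions use the following lemma, proved in Section 6.

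**Lemma 11.** *For every even $t\ge6$ there is a clean graph on $2t-1$ vertices with one vertex of degree $t-2$ and all others of degree $t-1$. For $t\ge14$ it can be chosen with a four-vertex set $Z$ such that every full vertex has a neighbour in $Z$, and any two non-adjacent full vertices have a common neighbour in $Z$.*

These graphs have $f(t)$ edges and matching number at most $t-1$.

4. Let $s\ge3$, $s\ne t-1$ and $t\ne4$. Take $R=2K_t$ for odd $t$, and the graph of Lemma 11 for even $t$. Let the missing pairs be $\lfloor s/2\rfloor$ pairs inside $X$ that cover $X$. Then (D) fails, so $H$ is $\mathcal M$-free with loss $\lfloor s/2\rfloor$.

5. Let $s\ge3$ and let $t\ge14$ be even. Take $R$ and $Z$ from Lemma 11, and distinct $x_1,x_2\in X$. Let the missing pairs be $x_1x_2$ and $x_1z$ for $z\in Z$. The loss is $5$.

   Suppose $H$ contains a split of $K_{s,t}$. By (D), $x_1$ is on the side of the hubs, so it is adjacent to every unsplit rim vertex. If neither hub is split, the hubs are non-adjacent full vertices. Their common neighbour in $Z$ is then an unsplit rim vertex. Otherwise, by (3), exactly one hub and no rim vertex is split. The other hub is full, and its neighbour in $Z$ is an unsplit rim vertex. Both cases are impossible, since $x_1$ has no neighbour in $Z$.

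For even $t$, the cases $s=t-1$ and $t=4$ omitted from Construction 4 are covered by Construction 1. So $\lambda(s,t)$ is always attained. This proves Theorem 3, given Lemma 11. ∎

## 6. Proof of Lemma 11

By (3), splitting vertices on both sides gives at least $2t$ vertices. So a graph of order $2t-1$ that is not clean contains the following configuration. There are disjoint, completely joined sets $P$ and $Q$. Each vertex of $P$ has $j$ *private* neighbours, all distinct and outside $P\cup Q$. With $a=|P|$ and $c=|Q|$,
$$a\ge3,\qquad c+j\ge3,\qquad a+c+j=t+1 .$$
Counting vertices gives
$$(a-2)(j-1)\le c-1,\tag{4}$$
with equality exactly when the configuration is spanning. Hence $j\le c$ and $c\ge2$.

In each graph $R$ below, $w$ has degree $t-2$ and all other vertices have degree $t-1$. We show that the configuration does not occur.

### The case $t=6$

Take cliques on $\{1,2,3,4\}$ and $\{1',2',3',4'\}$, the edge $44'$, and three further vertices with
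$$N(u)=\{1,2,4,1',3'\},\quad N(u')=\{1',2',4',1,3\},\quad N(w)=\{2,3,2',3'\}.$$
Up to exchanging primed and unprimed labels, the pairs with at least three common neighbours are as follows.

| pair | $12$ | $13$ | $14$ | $23$ | $24$ | $3u$ | $4u'$ |
|---|---|---|---|---|---|---|---|
| common neighbours | $34u$ | $24u'$ | $23u$ | $14w$ | $13u$ | $124$ | $134'$ |

These triples and their mirror images are all distinct. So $a=3$ and $c=j=2$, and the configuration is spanning. In each column, $1',2',3'$ would all have to be private neighbours of one vertex of $P$. This is impossible.

### The cases $t=8,10,12$

We use a graph of Yuan [13]. Write $t=2r+2$, where $r\ge3$. The *half* $A=A_1\cup A_2\cup\{y\}$, with $|A_i|=r$, is a clique minus a perfect matching between $A_1$ and $A_2$. The half $A'$ is a copy of it. Add a perfect matching between $A_1$ and $A_1'$, a $2r$-cycle alternating between $A_2$ and $A_2'$, and the edge $yy'$. Join a vertex $w$ to $A_1\cup A_1'$. Each vertex of a half has at most two neighbours outside that half.

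*Suppose $P\subseteq A\cup\{w\}$.* Then $Q\subseteq A\cup\{w\}$ too. Exactly $j-1$ vertices of this set lie outside $P\cup Q$; call them *spare*. The complement of $R[A\cup\{w\}]$ is connected, so $j\ge2$.

If $w\in P$, then $Q\subseteq A_1$, and the $c$ non-neighbours of $Q$ in $A_2$ are spare. This contradicts $j\le c$. So $w\notin P$.

Put $a_2=|P\cap A_2|$. Counting private neighbours gives $aj\le j-1+a+a_2$, that is, $a_2\ge(a-1)(j-1)$. In particular $a_2>0$, so $w$ is spare. The non-neighbours of $P\cap A_2$ in $A_1$ are spare or in $P$, so $a_2\le(a-a_2)+(j-2)$. Together these give
$$2(a-1)(j-1)\le(a-1)+(j-1),$$
which is false.

*By symmetry, $P$ therefore meets both halves.* Suppose $Q\subseteq A\cup\{w\}$. Then $c=2$, and $Q$ consists of two vertices of $A_2$, or of $w$ and a vertex of $A_1$. Such a pair has at most $t-4$ common neighbours, whereas $a=t-1-j\ge t-3$. So $Q$ also meets both halves.

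The complete bipartite graphs between $P\cap A$ and $Q\cap A'$, and between $P\cap A'$ and $Q\cap A$, are paths with at most two edges. If $w\in P\cup Q$, both are single edges. Then $a+c=5$ and $j\ge4>c$, a contradiction.

Otherwise $a+c\le6$, so $c\le3\le j$. Hence $a=c=j=3$, the configuration is spanning, and both paths have two edges. Then $P\cup Q\subseteq A_2\cup A_2'$, so $w$ is not covered. This is a contradiction.

### The case $t\ge14$

Write $t=2r+4$, where $r\ge5$. Take cliques $A=A_1\cup A_2\cup\{y\}$ and $A'=A_1'\cup A_2'\cup\{y'\}$, with $|A_i|=|A_i'|=r$. Add $Z=\{z_{11},z_{12},z_{21},z_{22}\}$ and $w$, with the following edges.

- Join $z_{il}$ to $A_i\cup A_l'$.
- Join $\{z_{11},z_{22},y\}$ completely to $\{z_{12},z_{21},y'\}$.
- Join $w$ to sets $W_i\subseteq A_i$ and $W_i'\subseteq A_i'$, of size $\lfloor(r+1)/2\rfloor\ge3$ for $i=1$ and $\lceil(r+1)/2\rceil$ for $i=2$.
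- Match the other $r-1$ vertices of $A_1\cup A_2$ to the other $r-1$ vertices of $A_1'\cup A_2'$.

Every vertex except $w$ has exactly two neighbours in $Z$. Two such pairs are disjoint only in three situations: $A_1$ against $A_2$, $A_1'$ against $A_2'$, and the two triples above. In each situation the two vertices are adjacent. So $Z$ has the required properties.

The edges between $A$ and $A'$ form a matching. Each vertex of a clique has exactly one *extra* neighbour outside that clique and $Z$, namely $w$ or its matching partner. We need three facts.

- **(F1)** The common neighbours of $u\in A$ and $u'\in A'$ consist of at most one vertex of $Z$ and possibly their extra neighbours.
- **(F2)** Two vertices of $Z$ have at most $r$ common neighbours.
- **(F3)** Two vertices that are not both in $A$ or both in $A'$ have at most $r+3$ common neighbours.

The first two are immediate. For (F3), a vertex $z\in Z$ shares with $u\in A_1\cup A_2$ at most $r+1$ neighbours in $A$, one in $Z$, and one extra neighbour. It shares with $y$ at most $r$ neighbours in $A_1\cup A_2$ and three others. Finally, $w$ shares at most $r+2$ neighbours with any vertex.

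*The set $P\cup Q$ misses one of the cliques.* Suppose it meets both. From $j\le c$ and $a\ge3$ we get $a+c\ge9$. If neither $P$ nor $Q$ meets both cliques, then $P\cup Q$ has just one vertex in each clique, so $a+c\le7$. Hence one of $P,Q$ meets both cliques, and by (F1) the other has at most three vertices.

If the other has three, then it also meets both cliques, and $a+c\le6$. So it has two vertices, it is $Q$, and it does not lie in one clique. Now (F3) gives $a\le r+3$, whereas $a=t-1-j\ge2r+1$. This is a contradiction.

After relabelling, we may assume $P\cup Q\subseteq\Omega=A\cup Z\cup\{w\}$. Exactly $j+1$ vertices of $\Omega$ lie outside $P\cup Q$; call them *spare*.

*Suppose $j\le1$.* Deleting the at most two spare vertices disconnects the complement of $R[\Omega]$. In this complement:

- $w$ is adjacent to all of $Z$, and $z_{11}z_{22}$ and $z_{12}z_{21}$ are edges;
- $A_2$ is completely joined to $\{z_{11},z_{12}\}$, and $A_1$ to $\{z_{21},z_{22}\}$;
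- every vertex of $A\setminus(W_1\cup W_2)$ has three neighbours in $Z\cup\{w\}$.

The first two items give a wheel with hub $w$, in which two rim edges are each replaced by $r$ parallel paths. So the surviving vertices of $Z\cup\{w\}$ lie in one component. By the third item, the spare vertices must be $z_{i1},z_{i2}$ for some $i$, and $j=1$.

The components are then the single vertices of $W_{3-i}$ and one further component, which contains $W_i$. Vertices of $W_{3-i}$ have no $R$-neighbour outside $P\cup Q$, so they lie in $Q$. Hence $W_i\subseteq P$. But $|W_i|\ge3$, and only $z_{i1},z_{i2}$ are available as private neighbours for these vertices. This is a contradiction.

*Suppose $j\ge2$.* By (4),
$$a+j-4\le(a-2)(j-1)\le c-1,$$
so $c\ge r+1$. By (F2), and because $w$ and a vertex of $Z$ have at most $r$ common neighbours in $\Omega$, the set $P$ has at most one vertex in $Z\cup\{w\}$.

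Let $a_0=|P\cap A|$. The private neighbours of $P\cap A$ are spare vertices or matching partners. So $a_0j\le j+1+a_0$, that is,
$$(a_0-1)(j-1)\le2 .$$

If $a_0=a-1$, then $a+j\le6$. So $c\ge2r-1>r+3$, contrary to (F3).

If $a_0=a$, then $a=3$, $j=2$, and equality holds in the count. So every vertex of $P$ has a matching partner, and every spare vertex is a private neighbour. But then $w$ has no neighbour in $P$, so it is spare and is not a private neighbour. This final contradiction proves the lemma. ∎
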